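\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\ox}{\overline{x}}

\title{The optimal convergence rate of proximal Newton methods with convex subproblems for nonconvex and nonsmooth optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the minimization of $f+g$, with $f$ twice continuously differentiable and $g$ convex, by methods that solve a sequence of convex subproblems containing $g$. This class includes the regularized proximal Newton methods, which converge superlinearly under error bounds when $\nabla^2f$ is positive semidefinite at the limit. We prove that no design of the method can remove this curvature condition. If $\nabla^2f$ has a negative eigenvalue, then every method, deterministic or randomized, converges at best linearly for some $g$ that makes $f+g$ strongly convex. This holds even if the method may choose arbitrary convex models, solve them exactly, and read all local information about $g$ at their solutions. We then determine the optimal rate. At a tilt-stable minimizer with growth constant $\mu$ and least Hessian eigenvalue $-\lambda\le0$, a globalized accelerated proximal Newton method has R-linear factor at most $\rho=1-\sqrt{\mu/(\lambda+\mu)}$ per subproblem. Among deterministic methods, $\rho$ is optimal within a factor of ten for every $f$, and up to an error that is exponentially small in the multiplicity of $-\lambda$. For quadratic $f$ and multiplicity at least $2k+1$, the minimax relative error after $k$ subproblems is exactly $\rho^k$.
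\end{abstract}

\section{Introduction}\label{sec1}

We consider the composite problem
\begin{equation}\label{prob}
\min_{x\in\R^n}F(x):=f(x)+g(x)
\end{equation}
under the following standing assumption.

\begin{assumption}\label{ass1}
{\bf(i)} $f:\R^n\to\R$ is twice continuously differentiable.
{\bf(ii)} $g:\R^n\to(-\infty,\infty]$ is proper, lower semicontinuous (lsc) and convex.
\end{assumption}

Nonconvex instances of \eqref{prob} arise in robust regression and image restoration, where $f(x)=\psi(Ax-b)$ for a loss $\psi$ such as the Student's $t$ loss. They also arise in smooth optimization over convex sets. At an iterate $x^k$, a proximal Newton method solves
\begin{equation}\label{sub}
\min_{x\in\R^n}\ \langle\nabla f(x^k),x-x^k\rangle+\tfrac12\langle x-x^k,G_k(x-x^k)\rangle+g(x),
\end{equation}
where $G_k\succeq0$ is built from $\nabla^2f(x^k)$. This subproblem is convex, so it can be passed to a convex solver, and only that solver needs to know the structure of $g$. The subject of this paper is how much speed is lost by keeping the subproblems convex.

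\subsection{Related works}

For convex $f$, Lee, Sun and Saunders \cite{LSS} proved fast local convergence under strong convexity. Yue, Zhou and So \cite{YZS} and Mordukhovich et al.\ \cite{MYZZ} replaced strong convexity by error bounds. For nonconvex $f$, the superlinear rates in \cite{BNO,KL} rest on a positive definite Hessian or a Dennis--Mor\'e condition.

Liu, Pan, Wu and Yang \cite{LPWY} asked whether a proximal Newton method for the nonconvex problem can be superlinear without local strong convexity. They shifted the Hessian according to the least eigenvalue of $\nabla^2\psi$ and obtained superlinear convergence under a H\"olderian error bound relative to the stationary points at which $\nabla^2\psi\succeq0$. At other stationary points their result needs an error bound of order greater than one, and their image restoration experiments, which converge to such points, show no superlinear convergence. The recent analysis of Lee and Wright \cite{LW} also assumes positive semidefiniteness at accumulation points. This assumption is restrictive, because the kinks of $g$ allow $\nabla^2f$ to be indefinite at very well-behaved minimizers.

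An indefinite Hessian can be handled by solving nonconvex subproblems \cite[Chapter 6]{DR}, or by assuming second-order regularity of $g$ at the limit \cite{TSP}. With convex subproblems and a general convex $g$, linear convergence at tilt-stable minimizers was established in \cite{DL18}.

Lower bounds for local oracles go back to Nemirovski and Yudin \cite{NY}. For smooth strongly convex minimization in high dimension, Drori and Taylor \cite{DT} found the exact bound. It is attained by the method of \cite{TD}, whose stationary limit is the triple momentum method \cite{VFL}; see \cite{UBDT,VGGT} for recent extensions. Lower bounds for Euclidean proximal oracles were given in \cite{WS}, and the worst case of the difference-of-convex algorithm (DCA) was examined in \cite{GT}. These results do not cover \eqref{sub} with a freely chosen $G_k$, let alone general convex models. A convex subproblem is a nonlocal operation, and for convex $f$ a single one can solve \eqref{prob}. Simulating each subproblem by gradient steps loses a factor $\log(1/\epsilon)$, which is the whole complexity of a linearly convergent method.

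Two questions therefore remain. Can a better convexification, or the use of memory, momentum or randomization, give superlinear convergence when $\nabla^2f$ is indefinite at the solution? If not, what is the best possible rate?

\subsection{Our contributions}

We answer both questions for a class of methods that may minimize $h+g$ for \emph{any} convex function $h$ and then inspect $g$ near the minimizer. Put
\begin{equation}\label{rho}
\lambda(x):=[-\lambda_{\min}(\nabla^2f(x))]_+,\qquad
\rho(\lambda,\mu):=1-\sqrt{\frac{\mu}{\lambda+\mu}}.
\end{equation}

The answer to the first question is no. For every $f$ and every $x^0$ with $\lambda(x^0)>0$, each deterministic or randomized method fails to converge superlinearly for some convex $g$ whose domain lies arbitrarily close to $x^0$ (Theorem \ref{th-one}). The objective in this instance is strongly convex, so no error bound of order at most one, Kurdyka--{\L}ojasiewicz (KL) inequality or tilt stability assumption can help. Thus the positive semidefiniteness of $\nabla^2f$ that underlies the results of \cite{LPWY,LW} is a limitation of convex subproblems themselves.

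For the second question, we give an accelerated proximal Newton method all of whose cluster points are stationary. At a tilt-stable cluster point $\ox$ with growth constant $\mu$, it converges with R-linear factor at most $\rho(\lambda(\ox),\mu)$ per subproblem (Theorem \ref{th-global}). Local convexity of $F$ is not needed, and the factor vanishes when $\nabla^2f(\ox)\succeq0$. No deterministic method improves on this factor by more than a factor of ten. When the least eigenvalue is multiple, the possible improvement is exponentially small in its multiplicity (Theorem \ref{th-fixed} and Corollary \ref{cor}). For quadratic $f$ and sufficient multiplicity, the accelerated iteration is exactly minimax optimal after each number of subproblems (Theorem \ref{th-exact}).

The extrapolation coefficients are those of the triple momentum method applied to a Moreau envelope, and our Lyapunov function is of the type used in \cite{TD,BTB}. Building hard instances from maxima of paraboloids also follows \cite{NY,DT}. The main new tool is Lemma \ref{lem-sign}, which controls the solution of an arbitrary convex subproblem through the choice of a single sign.

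The lower bounds are worst-case statements over $g$. They do not exclude superlinear convergence for a particular regularizer whose structure is exploited.

\subsection{Notation}

We write $[a]_+=\max\{a,0\}$, $\B(x,R)$ for the closed Euclidean ball, and $\delta_C$ and $\Pi_C$ for the indicator function of and the projection onto a closed convex set $C$. The proximal mapping of $g$ is $\mathcal P_g$, and $\partial F=\nabla f+\partial g$. A function $\varphi$ is $\kappa$-strongly convex if $\varphi-\frac\kappa2\|\cdot\|^2$ is convex. In that case a minimizer $x$ satisfies $\varphi(u)\ge\varphi(x)+\frac\kappa2\|u-x\|^2$ for all $u$.

\section{Preliminaries}\label{sec2}

\subsection{Stable minimizers}

\begin{definition}\label{def-stable}
Let $\mu>0$. A point $\ox$ with $0\in\partial F(\ox)$ is a \emph{$\mu$-stable minimizer} if there is $R_0>0$ such that
\begin{equation}\label{growth}
F(u)\ge F(x)+\langle v,u-x\rangle+\tfrac\mu2\|u-x\|^2
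\end{equation}
for all $u,x\in\B(\ox,R_0)$ and all $v\in\partial F(x)\cap\B(0,R_0)$.
\end{definition}

A point is $\mu$-stable for some $\mu$ exactly when it is a tilt-stable local minimizer \cite{PR,DL13}; we shall use only the definition. The minimizer of a $\mu$-strongly convex $F$ is $\mu$-stable, but stability does not require convexity. For example, the origin is $1$-stable for $F(x)=\frac12x_1^2-\frac12x_2^2+|x_2|$, which is not convex on any neighborhood of the origin.

\subsection{Methods based on convex subproblems}

The \emph{germ} of $g$ at $x$ is the class of all functions that coincide with $g$ on some neighborhood of $x$.

\begin{definition}\label{def-method}
In one \emph{call}, a method submits a proper lsc convex function $h$. It receives a minimizer $x$ of $h+g$ together with the germ of $g$ at $x$, or the message that no minimizer with finite value exists. A \emph{deterministic method} chooses each $h$, and an estimate $\widehat x^k$ after the $k$th call, as arbitrary functions of $f$, $x^0$, $\mu$ and the answers received so far. A \emph{randomized method} is a deterministic method drawn at random, with the resulting errors jointly measurable in the draw and the instance. The \emph{R-factor} of a run relative to $\ox$ is
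\[
\mathcal R:=\limsup_{k\to\infty}\|\widehat x^k-\ox\|^{1/k}.
\]
\end{definition}

\begin{remark}\label{rem-model}
{\bf(a)} One call solves \eqref{sub} for any $G_k\succeq0$. It can also perform a DCA step, a Bregman step, or a step with a convex trust-region or cubic model. Taking $h=\delta_{\{x\}}$ evaluates $g$ at $x$, and taking $h=\frac12\|\cdot-y\|^2$ evaluates $\mathcal P_g(y)$. Line searches and residual tests are therefore included. So are inexact methods whose accuracy test accepts the exact solution.

\noindent{\bf(b)} The germ determines the subgradients and generalized second derivatives of $g$ at $x$, and the generalized Jacobians of $\mathcal P_g$ at points that are mapped to $x$. Hence semismooth Newton methods are included as well.

\noindent{\bf(c)} If a method makes a bounded number of calls per iteration and its iterates converge Q- or R-superlinearly, then $\mathcal R=0$ when the latest iterate is taken as the estimate.
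\end{remark}

\section{Accelerated proximal Newton method}\label{sec3}

Our subproblem uses the smallest shift that makes the Hessian positive semidefinite. The shift is centered at an extrapolated point.

\begin{algo}[Accelerated proximal Newton iteration]\label{alg1}
Choose $\mu>0$ and $x^0=z^0\in\dom g$. For $k=0,1,\ldots$ do the following.
\begin{enumerate}
\item Set $\lambda_k=\lambda(z^k)$, $\theta_k=\sqrt{\mu/(\lambda_k+\mu)}$, $\rho_k=1-\theta_k$ and
$y^k=(\rho_kx^k+2\theta_kz^k)/(1+\theta_k)$.
\item Let $T_k$ be the second-order Taylor polynomial of $f$ at $z^k$. Compute a minimizer $x^{k+1}$ of the convex function
\[
\Theta_k(x):=T_k(x)+\tfrac{\lambda_k}{2}\|x-y^k\|^2+g(x).
\]
Stop if there is none.
\item Set $\varepsilon^k=\nabla f(x^{k+1})-\nabla T_k(x^{k+1})$, $v^{k+1}=\lambda_k(y^k-x^{k+1})+\varepsilon^k$ and
\[
z^{k+1}=\rho_kz^k+\theta_k\big(x^{k+1}-v^{k+1}/\mu\big).
\]
\end{enumerate}
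\end{algo}

Each iteration makes one call, and the optimality condition in step 2 gives $v^{k+1}\in\partial F(x^{k+1})$. The next scheme adds global convergence at the cost of a vanishing fraction of the calls.

\begin{algo}[Globalized method]\label{alg2}
Choose $\mu>0$ and $u^0\in\dom g$. For $j=1,2,\ldots$ do the following.
\begin{enumerate}
\item Compute $p^j=\mathcal P_{g/L}\big(u^{j-1}-\nabla f(u^{j-1})/L\big)$ with the least $L\in\{1,2,4,\ldots\}$ for which $F(p^j)\le F(u^{j-1})-\frac L2\|p^j-u^{j-1}\|^2$.
\item Run $j$ iterations of Algorithm \ref{alg1} from $p^j$, or fewer if it stops. Let $u^j$ be whichever of $p^j$ and the last point $x^k$ of this run has the smaller value of $F$.
\end{enumerate}
The estimate at any time is the latest $u^j$.
\end{algo}

Given a reference point $\ox\in\dom g$, define
\[
\widetilde F(x):=F(x)-F(\ox)-\tfrac\mu2\|x-\ox\|^2,\qquad
V_k:=\widetilde F(x^k)+\mu\|z^k-\ox\|^2.
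\]
The function $V_k$ does not involve $\lambda_k$, which is what allows the shift to vary.

\begin{lemma}\label{lem-step}
Suppose that $\widetilde F(x^{k+1})\ge0$ and that \eqref{growth} holds for $(x,v)=(x^{k+1},v^{k+1})$ and $u\in\{x^k,\ox\}$. Put
$w=\rho_k^2(x^k-\ox)+2\theta_k\rho_k(z^k-\ox)+\theta_k^2\varepsilon^k/\mu$. Then
\[
\|x^{k+1}-\ox\|\le\|w\|\qquad\text{and}\qquad
V_{k+1}\le\rho_k^2V_k+\|w\|\,\|\varepsilon^k\|.
\]
\end{lemma}

\begin{proof}
Translate so that $\ox=0$, drop the index $k$, and mark index $k+1$ by a plus sign. Let $s=v^+-\mu x^+$. Step 3 gives $z^+=\rho z-\theta s/\mu$ and $(\lambda+\mu)x^+=\lambda y+\varepsilon-s$. Since $\lambda/(\lambda+\mu)=\rho(1+\theta)$, the second identity reads
\begin{equation}\label{xplus}
x^+=\rho^2x+2\theta\rho z+\tfrac{\theta^2}{\mu}(\varepsilon-s)=w-\tfrac{\theta^2}{\mu}s.
\end{equation}
Inequality \eqref{growth} is equivalent to $\widetilde F(u)\ge\widetilde F(x^+)+\langle s,u-x^+\rangle$. For $u=0$ it gives $\langle s,x^+\rangle\ge\widetilde F(x^+)\ge0$. By \eqref{xplus}, both $\|x^+\|$ and $\theta^2\|s\|/\mu$ are then at most $\|w\|$.

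Next combine the inequalities for $u=x$ and $u=0$ with weights $\rho^2$ and $1-\rho^2$. Using \eqref{xplus},
\[
\widetilde F(x^+)\le\rho^2\widetilde F(x)+\langle s,x^+-\rho^2x\rangle
=\rho^2\widetilde F(x)+2\theta\rho\langle s,z\rangle+\tfrac{\theta^2}{\mu}\langle s,\varepsilon-s\rangle.
\]
Adding $\mu\|z^+\|^2=\mu\rho^2\|z\|^2-2\theta\rho\langle s,z\rangle+\frac{\theta^2}{\mu}\|s\|^2$ yields $V^+\le\rho^2V+\frac{\theta^2}{\mu}\langle s,\varepsilon\rangle$, which proves the claim.
\end{proof}

\section{Convergence analysis}\label{sec4}

For quadratic $f$ we have $\varepsilon^k=0$ and $\lambda_k$ is constant. If $F$ is also strongly convex, then every subproblem is solvable and Lemma \ref{lem-step} applies at every step. This gives the following bound.

\begin{theorem}\label{th-quad}
Let $f$ be quadratic with $\lambda(\cdot)\equiv\lambda$, and let $F$ be $\mu$-strongly convex with minimizer $\ox$. Then Algorithm \ref{alg1} satisfies
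\[
\mu\|z^k-\ox\|^2\le\rho(\lambda,\mu)^{2k}\,V_0,\qquad
V_0=F(x^0)-F(\ox)+\tfrac\mu2\|x^0-\ox\|^2.
\]
\end{theorem}

For a general $f$, the same factor is obtained locally.

\begin{proposition}\label{prop-local}
Let $\ox$ be a $\mu$-stable minimizer with radius $R_0$, and let $\rho(\lambda(\ox),\mu)<\gamma<1$. There are $\delta,C>0$ with the following property. If $x^0\in\B(\ox,R_0)$ and $F(x^0)-F(\ox)\le\delta$, then Algorithm \ref{alg1} does not stop, all $x^k$ lie in $\B(\ox,R_0)$, and
\[
F(x^k)-F(\ox)\le C\gamma^{2k}\big(F(x^0)-F(\ox)\big).
\]
\end{proposition}

\begin{proof}
Assume that $\ox=0$ and $F(0)=0$. By \eqref{growth}, $\widetilde F\ge0$ on $\B(0,R_0)$. Choose $\eta\in(0,\frac12]$ with $\rho(\lambda(0),\mu)^2+4\eta<\gamma^2$, and put
\[
W_k=V_k+\eta\mu\|x^k\|^2,\qquad t=\|x^k\|+\|z^k\|.
\]
For $x^k\in\B(0,R_0)$ we have $W_k\ge\eta\mu t^2/2$. We show that if such a $W_k$ is small enough, then $x^{k+1}$ exists, lies in $\B(0,R_0)$, and $W_{k+1}\le\gamma^2W_k$. All $O$ and $o$ terms below are uniform as $t\to0$.

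Choose $R_1\le R_0$ such that $\nabla^2f$ varies by at most $\mu/4$ on $\B(0,R_1)$, and let $t\le R_1$. For $\|u\|\le R_1$, the gradient of $f-T_k$ has norm at most $\frac\mu4(\|u\|+t)$ on the segment $[0,u]$. Since $\|y^k\|\le t$,
\[
\Theta_k(u)-\Theta_k(0)\ge\tfrac\mu2\|u\|^2-\tfrac\mu4(\|u\|+t)\|u\|-\lambda_kt\|u\|.
\]
The right side is positive when $\|u\|>(1+4\lambda_k/\mu)t$. As $\Theta_k$ is lsc and convex, it follows that for small $t$ it has minimizers, and all of them have norm $O(t)$. Hence $\varepsilon^k=o(t)$ and $v^{k+1}=O(t)$, so Lemma \ref{lem-step} applies.

Because $\rho_k+\theta_k=1$, convexity of the square gives
\[
\|x^{k+1}\|^2\le\rho_k^2\big(\rho_k\|x^k\|+2\theta_k\|z^k\|\big)^2+o(t^2)
\le\rho_k^2\|x^k\|^2+4\|z^k\|^2+o(t^2).
\]
Together with $V_{k+1}\le\rho_k^2V_k+o(t^2)$, this yields $W_{k+1}\le(\rho_k^2+4\eta+o(1))W_k$. Since $\rho_k\to\rho(\lambda(0),\mu)$ as $t\to0$, the claim follows. Finally, $W_0\le3F(x^0)$ and $F(x^k)\le W_k/(2\eta)$, so induction completes the proof with $C=3/(2\eta)$.
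\end{proof}

\begin{theorem}\label{th-global}
Suppose that the level set $\{F\le F(u^0)\}$ is bounded. Then every cluster point of the sequence $\{u^j\}$ of Algorithm \ref{alg2} is stationary. If some cluster point $\ox$ is a $\mu$-stable minimizer, then $u^j\to\ox$ and
\[
\mathcal R\le\rho(\lambda(\ox),\mu).
\]
In particular, $\mathcal R=0$ if $\nabla^2f(\ox)\succeq0$.
\end{theorem}

\begin{proof}
The points $u^j$ stay in the level set. The length of a proximal gradient step is nonincreasing in $L$ \cite[Theorem 10.9]{Beck}, so all trial points of step 1 stay in a fixed ball. The test in step 1 holds once $L$ exceeds the Lipschitz constant of $\nabla f$ on that ball. Thus the accepted values $L_j$ are bounded, and step 1 makes a bounded number of calls.

Summing the decreases gives $p^j-u^{j-1}\to0$. Consequently
\[
\xi^j:=\nabla f(p^j)-\nabla f(u^{j-1})-L_j(p^j-u^{j-1})\in\partial F(p^j)
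\]
tends to zero. Cluster points are stationary because the graph of $\partial g$ is closed.

Now let $\ox$ be a $\mu$-stable cluster point. Fix $\gamma$ as in Proposition \ref{prop-local}, with constants $C$ and $\delta$, and decrease $\delta$ so that $\delta\le\mu R_0^2/8$. Along a subsequence $p^j\to\ox$, and \eqref{growth} gives $F(p^j)-F(\ox)\le\|\xi^j\|\,\|p^j-\ox\|\to0$. Hence there is $J$ such that $p^J\in\B(\ox,R_0)$, $F(p^J)-F(\ox)\le\delta$, and $\|p^j-u^{j-1}\|\le R_0/2$ for all $j\ge J$.

Suppose that $j\ge J$, $p^j\in\B(\ox,R_0)$ and $F(p^j)-F(\ox)\le\delta$. By Proposition \ref{prop-local}, $u^j\in\B(\ox,R_0)$ and
\[
\tfrac\mu2\|u^j-\ox\|^2\le F(u^j)-F(\ox)\le\min\{1,C\gamma^{2j}\}\big(F(p^j)-F(\ox)\big).
\]
So $u^j\in\B(\ox,R_0/2)$, and $p^{j+1}$ satisfies the same hypotheses as $p^j$, with $F(p^{j+1})\le F(u^j)$. By induction, $\|u^j-\ox\|\le e^{O(j)}\gamma^{j^2/2}$. While $u^j$ is the estimate, the number of calls made is $j^2/2+O(j)$. Hence $\mathcal R\le\gamma$, and we let $\gamma$ decrease to $\rho(\lambda(\ox),\mu)$.
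\end{proof}

\section{Lower bounds}\label{sec5}

Throughout this section $f$, $x^0$ and $\mu>0$ are fixed, and $f$ has negative curvature in the following sense.

\begin{assumption}\label{ass2}
There are $\lambda,R>0$ and a subspace $E$ of dimension $m\ge1$ such that $\langle u,\nabla^2f(x)u\rangle\le-\lambda\|u\|^2$ for all $u\in E$ and all $x\in D:=(x^0+E)\cap\B(x^0,R)$.
\end{assumption}

This holds for all small $R$ whenever $\nabla^2f(x^0)$ has $m$ eigenvalues below $-\lambda$. We write
\[
q=\frac{\mu}{\lambda+\mu},\qquad\theta=\sqrt q,\qquad\rho=1-\theta=\rho(\lambda,\mu).
\]
Let $\mathcal G_R$ be the set of proper lsc convex functions $g$ such that $x^0\in\dom g\subset\B(x^0,R)$ and $f+g$ is $\mu$-strongly convex. For $g\in\mathcal G_R$, the minimizer of $F$ is denoted by $\ox$.

\subsection{Resisting a convex subproblem}

In all proofs below we translate and scale so that $x^0=0$ and $\mu=1$. For a $1$-strongly convex function $\Phi:E\to\R$, put
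\[
g_\Phi:=\Phi-f+\delta_D.
\]
By Assumption \ref{ass2}, $g_\Phi$ is convex. It belongs to $\mathcal G_R$, and $F=\Phi+\delta_D$. A call with model $h$ minimizes $H+\Phi$ over $E$, where
\[
H:=h-f+\delta_D
\]
is lsc, $\lambda$-strongly convex and independent of $\Phi$. The minimizer exists and is unique unless $H\equiv\infty$. In that case the call returns no point and reveals nothing about $\Phi$, and any choice of sign below will do.

\begin{lemma}\label{lem-sign}
Let $H$ be proper, lsc and $\lambda$-strongly convex on $E$. Let $\Psi,\psi:E\to\R$ be $1$-strongly convex, and let $\ell$ be affine with $\|\nabla\ell\|=r$. Put $\Phi^\pm=\max\{\Psi,\psi\pm\ell\}$, and let $x^\pm$ minimize $H+\Phi^\pm$. Then, for at least one of the two signs,
\begin{equation}\label{key}
\Phi^\pm(x^\pm)\ge\psi(x^\pm)-qr^2.
\end{equation}
The same holds if $\Psi$ is omitted from the maximum.
\end{lemma}

\begin{proof}
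Let $P^\pm$ be the two optimal values. We take the sign with the larger value, say $P^+\ge P^-$, and write $x=x^+$. By the subdifferential formula for a maximum, there is $\pi\in[0,1]$ such that $x$ minimizes
\[
\mathcal L:=H+(1-\pi)\Psi+\pi(\psi+\ell),\qquad\text{and}\qquad\mathcal L(x)=P^+.
\]
If $\Psi$ is omitted, take $\pi=1$. The function $\mathcal L$ is strongly convex with constant $1+\lambda=1/q$, and $H+\Phi^-\ge\mathcal L-2\pi\ell$. Hence, for every $u\in E$,
\begin{equation}\label{flip}
(H+\Phi^-)(u)\ge P^+-2\pi\ell(x)-2\pi r\|u-x\|+\tfrac1{2q}\|u-x\|^2.
\end{equation}

Suppose that $\pi>0$. Minimizing over $u$ gives $P^-\ge P^+-2\pi\ell(x)-2\pi^2qr^2$. Since $P^-\le P^+$, we get $\ell(x)\ge-\pi qr^2$, and so $\Phi^+(x)\ge\psi(x)+\ell(x)\ge\psi(x)-qr^2$.

Suppose that $\pi=0$. Then \eqref{flip} and $P^-\le P^+$ force $x^-=x$ and $P^-=P^+$. Therefore $\Phi^+(x)=\Phi^-(x)\ge\psi(x)+|\ell(x)|$, which is stronger than \eqref{key}.
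\end{proof}

Our instances have the form $\Phi=\sup_j\phi_j$, with $\Phi$ finite and each $\phi_j$ being $1$-strongly convex. We write $\Phi_j=\max_{i\le j}\phi_i$. The next lemma shows that a call cannot see pieces that are inactive at its answer.

\begin{lemma}\label{lem-hide}
If $x$ minimizes $H+\Phi_j$ and $\Phi_j(x)>\sup_{i>j}\phi_i(x)$, then the call has the same answer for $g_\Phi$ as for $g_{\Phi_j}$.
\end{lemma}

\begin{proof}
The function $\sup_{i>j}\phi_i$ is finite and convex, hence continuous. So $\Phi=\Phi_j$ near $x$, and the germs agree. Moreover, $x$ is a local, and therefore the global, minimizer of $H+\Phi$.
\end{proof}

It will be enough to bound the errors of the returned points.

\begin{lemma}\label{lem-est}
Suppose that for every deterministic method there is an instance $g_\Phi$ on which the point $x^k$ returned by the $k$th call, if any, satisfies $\|x^k-\ox\|\ge\gamma^{k+o(k)}$. Then every deterministic method has $\mathcal R\ge\gamma$ on some instance $g_\Phi$. The same implication holds for randomized methods, with probability one in both statements.
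\end{lemma}

\begin{proof}
Modify the given method by inserting, after its call number $i^2$, an extra call with $h=\delta_{\{\Pi_D(\widehat x^{i^2})\}}$, whose answer is ignored. This is call number $i^2+i$ of the modified method, and it returns $\Pi_D(\widehat x^{i^2})$. Since $\ox\in D$, the hypothesis for the modified method gives $\|\widehat x^{i^2}-\ox\|\ge\gamma^{i^2+o(i^2)}$.
\end{proof}

\subsection{One negative eigenvalue excludes superlinear convergence}

\begin{theorem}\label{th-one}
Let Assumption \ref{ass2} hold, and put $\gamma=\dfrac{\lambda}{10(\lambda+\mu)}$.
\begin{description}
\item[(i)] For every deterministic method there is $g\in\mathcal G_R$ on which $\mathcal R\ge\gamma$.
\item[(ii)] For every randomized method there is $g\in\mathcal G_R$ on which $\mathcal R\ge\gamma^2$ with probability one.
\end{description}
\end{theorem}

\begin{proof}
Replace $E$ by a line in $E$, identified with $\R$. Put $\epsilon=1-q$, $\alpha=1-\epsilon/2$ and $r_j=\gamma^jR/2$, so that $\gamma=\epsilon/10$. For any signs $e_j\in\{-1,1\}$, define $z_0=0$ and
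\[
z_{j+1}=z_j-\alpha r_je_j,\qquad c_j=z_j-r_je_j,\qquad
\phi_j(x)=\tfrac12(x-c_j)^2-\tfrac15\epsilon^2r_j^2.
\]
Then $\phi_j=\psi_j+\ell_j$, where
\[
\ell_j(x)=r_je_j(x-z_j),\qquad
\psi_j(x)=\tfrac12(x-z_j)^2+\big(\tfrac12-\tfrac15\epsilon^2\big)r_j^2.
\]
Note that $\psi_j$ does not depend on $e_j$ or on later signs.

Let $\ox=\lim z_j\in D$. The point $\ox$ and all $c_i$ with $i>j$ lie within distance $\sum_{i>j}r_i\le\epsilon r_j/9$ of $z_{j+1}$. Also $|c_j-z_{j+1}|=\epsilon r_j/2$. Since $\frac12+\frac19+\frac1{50}<\sqrt{2/5}$, we obtain
\begin{equation}\label{neg}
\phi_j\le0\quad\text{on }\B(\ox,\epsilon r_j/50).
\end{equation}
On the other hand, $\Phi\ge\lim_j\phi_j=\frac12(\cdot-\ox)^2$. So $\ox$ is the minimizer of $\Phi$.

Consider a call with model $H$. We say that $j$ is \emph{good} for this call if the minimizer $x$ of $H+\Phi_j$ satisfies $\Phi_j(x)\ge\psi_j(x)-qr_j^2$. By Lemma \ref{lem-sign}, whatever $e_0,\ldots,e_{j-1}$ are, at least one value of $e_j$ makes $j$ good.

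Let $j$ be good and put $\xi=e_j(x-z_{j+1})/r_j$. Direct substitution gives
\[
\frac{\phi_j(x)}{r_j^2}=\frac{\xi^2}{2}+\frac\epsilon2\Big(\xi-\frac\epsilon2\Big)+\frac{7\epsilon^2}{40},
\qquad
\frac{\psi_j(x)-qr_j^2}{r_j^2}=\frac{\xi^2}{2}-\alpha\Big(\xi-\frac\epsilon2\Big)+\frac{7\epsilon^2}{40}.
\]
Both are lower bounds for $\Phi_j(x)/r_j^2$, and $\alpha\ge\epsilon/2$. Therefore
\begin{align*}
\frac{\Phi_j(x)}{r_j^2}
&\ge\frac{\xi^2}{2}+\frac\epsilon4\Big|\xi-\frac\epsilon2\Big|+\frac{7\epsilon^2}{40}
\ge\frac{\xi^2}{2}+\frac\epsilon4|\xi|+\frac{\epsilon^2}{20}\\
&>\frac12\Big(|\xi|+\frac\epsilon9\Big)^2
\ge\sup_{i>j}\frac{\phi_i(x)}{r_j^2}.
\end{align*}
By Lemma \ref{lem-hide}, the answer for $g_\Phi$ is $x$, and neither $x$ nor the germ depends on the signs after $e_j$. Moreover $\Phi_j(x)>0$, so \eqref{neg} gives
\begin{equation}\label{far}
|x-\ox|>\epsilon r_j/50.
\end{equation}

\noindent{\bf(i)} Choose $e_0,e_1,\ldots$ successively so that $k-1$ is good for the $k$th call. This is possible because the model of the $k$th call is determined by $e_0,\ldots,e_{k-2}$. Now apply \eqref{far} and Lemma \ref{lem-est}.

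\noindent{\bf(ii)} Draw the signs independently and uniformly, and first fix a deterministic method. Put $j_0=-1$, and let $j_k$ be the first index after $j_{k-1}$ that is good for the $k$th call. The model of that call is determined by the signs up to index $j_{k-1}$. Hence each index examined is good with conditional probability at least $1/2$.

It follows that $\Pr(j_k\ge N)$ is at most the probability of fewer than $k$ heads in $N$ fair coin tosses. By Hoeffding's inequality and the Borel--Cantelli lemma, $\limsup_kj_k/k\le2$ almost surely. So \eqref{far} gives $|x^k-\ox|\ge\gamma^{2k+o(k)}$ almost surely. For a randomized method, Fubini's theorem yields one sign sequence for which this holds with probability one. Lemma \ref{lem-est} finishes the proof.
\end{proof}

\begin{remark}\label{rem-one}
{\bf(a)} These instances have a strongly convex objective, a compact domain, and a function $g$ that is continuous on its domain. In particular, $F$ has the KL property with exponent $1/2$ and $\partial F$ is strongly metrically regular.

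\noindent{\bf(b)} The theorem applies to every nonconvex $f$. For the Student's $t$ loss $f(x)=\sum_i\log(1+(x_i-b_i)^2/\nu)$, it suffices that one residual satisfies $(x_i^0-b_i)^2>\nu$.
\end{remark}

\subsection{The exact minimax error}

In this subsection and the next we use unit vectors $e_j\in E$, radii $r_j=r\gamma^j$, and
\begin{equation}\label{chain}
z_0=0,\qquad z_{j+1}=z_j-\theta r_je_j,\qquad\ell_j(x)=r_j\langle e_j,x-z_j\rangle.
\end{equation}
They satisfy the identity
\begin{equation}\label{ident}
\tfrac12\|x-z_{j+1}\|^2=\tfrac12\|x-z_j\|^2+\theta\ell_j(x)+\tfrac12\theta^2r_j^2.
\end{equation}
The pieces are again $\phi_j=\psi_j+\ell_j$, with $\psi_j$ independent of $e_j$. When the method makes call number $j+1$, we choose a line for $e_j$ and then orient it by Lemma \ref{lem-sign}. We answer the call for $g_{\Phi_j}$ and denote the returned point by $x^{j+1}$. Averaging $\Phi_j\ge\psi_j+\ell_j$ and \eqref{key} with weights $\theta$ and $\rho$ gives
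\begin{equation}\label{avg}
\Phi_j(x^{j+1})\ge\psi_j(x^{j+1})+\theta\ell_j(x^{j+1})-\rho\theta^2r_j^2.
\end{equation}

\begin{theorem}\label{th-exact}
Let Assumption \ref{ass2} hold with $m\ge2k+1$. For every deterministic method,
\[
\sup_{g\in\mathcal G_R}\ \frac{\mu\|\widehat x^k-\ox\|^2}{F(x^0)-F(\ox)+\frac\mu2\|x^0-\ox\|^2}\ \ge\ \rho^{2k},
\]
where the supremum is over instances with $\ox\ne x^0$. If $f$ is quadratic and its least Hessian eigenvalue $-\lambda$ has multiplicity at least $2k+1$, then Algorithm \ref{alg1} with $\widehat x^k=z^k$ attains equality.
\end{theorem}

\begin{proof}
Fix $\gamma\in(0,\rho)$. For $0\le j\le k$ put
\[
a_j=\theta r_j^2,\qquad d_j=a_k+\theta^2\sum_{i=j}^{k-1}r_i^2,\qquad
\psi_j(x)=\tfrac12\|x-z_j\|^2+a_j-\tfrac12d_j,
\]
with $r$ so small that $d_0\le R^2$. By \eqref{ident},
\begin{equation}\label{rec}
\psi_{j+1}=\psi_j+\theta\ell_j-\theta(\rho-\gamma^2)r_j^2\qquad(j<k).
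\end{equation}

For $j\le k$, choose $e_j$ orthogonal to $e_0,\ldots,e_{j-1}$ and to $x^1,\ldots,x^j$. This is possible since $m\ge2k+1$. For $j<k$ its sign is chosen as described above. The sign of $e_k$ is chosen so that $\langle e_k,\widehat x^k\rangle\le0$. Finally, set
\[
\ox=z_k+\sqrt{a_k}\,e_k,\qquad\phi_k=\tfrac12\|\cdot-\ox\|^2,\qquad\Phi=\max_{j\le k}\phi_j.
\]
For $j<k$ we have $\|\ox-z_j\|^2=d_j$ and $\ell_j(\ox)=-a_j$, so $\phi_j(\ox)=0$. Hence $\ox\in D$ is the minimizer of $\Phi$, and $\Phi(\ox)=0$.

Let $0\le j\le i\le k$. By construction $\langle e_i,x^j-z_i\rangle=0$, and so $\phi_i(x^j)=\psi_i(x^j)$, also when $i=k$. By \eqref{rec}, these values decrease with $i$. Thus
\begin{equation}\label{tail}
\max_{j\le i\le k}\phi_i(x^j)=\psi_j(x^j).
\end{equation}
For $j<k$, \eqref{avg} and \eqref{rec} give
\[
\Phi_j(x^{j+1})\ge\psi_{j+1}(x^{j+1})+\theta(\rho^2-\gamma^2)r_j^2>\max_{i>j}\phi_i(x^{j+1}).
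\]
By Lemma \ref{lem-hide}, all $k$ answers are the correct answers for $g_\Phi$.

Taking $j=0$ in \eqref{tail} gives $\Phi(x^0)=a_0-d_0/2$. Since $\|x^0-\ox\|^2=d_0$, the denominator in the theorem equals $a_0$. Also $\langle e_k,\ox-\widehat x^k\rangle\ge\sqrt{a_k}$, so the ratio is at least $a_k/a_0=\gamma^{2k}$. Let $\gamma$ increase to $\rho$. The last assertion follows from Theorem \ref{th-quad}.
\end{proof}

\subsection{The asymptotic rate in a fixed dimension}

Theorem \ref{th-exact} concerns a finite number of calls. To obtain one instance that resists a method forever, we must reuse directions. We do so by adding a small conical term to each piece, which protects the old answers.

\begin{theorem}\label{th-fixed}
Let Assumption \ref{ass2} hold with $m\ge2K+1$, where $K\ge1$ is an integer. Let $\gamma>0$ satisfy
\begin{equation}\label{cond}
\gamma^2+6\gamma^{K+1}/q<\rho^2.
\end{equation}
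Then for every deterministic method there is $g\in\mathcal G_R$ on which $\mathcal R\ge\gamma$.
\end{theorem}

\begin{proof}
Use \eqref{chain} with $r=R$. Since $\gamma<\rho$, we have $\theta<1-\gamma$, and hence
\begin{equation}\label{geo}
\theta\sum_{i\ge j}r_i\le r_j.
\end{equation}
So $z_j$ converges to some $\ox\in D$, and $\ox$ and all $z_i$ with $i\ge j$ lie within distance $r_j$ of $z_j$.

Put $\eta=\gamma^{K+1}$ and $\sigma=2\eta/(1-\gamma)\le2\eta/\theta$. Choose $b$ such that
\begin{equation}\label{bchoice}
\tfrac12\theta^2+\rho\theta^2+\sigma\ <\ b(1-\gamma^2)\ <\ \theta(1-\gamma^2)-\tfrac12\theta^2-\sigma-2\eta.
\end{equation}
This is possible because the upper bound exceeds the lower bound by
\[
\theta(\rho^2-\gamma^2)-2\sigma-2\eta\ \ge\ \theta(\rho^2-\gamma^2)-6\eta/\theta\ >\ 0,
\]
where the last step is \eqref{cond}. Define
\[
\psi_j(x)=\tfrac12\|x-z_j\|^2+\sigma r_j\|x-z_j\|+br_j^2.
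\]
Choose $e_j$ orthogonal to $e_i$ and to $x^{i+1}-z_j$ for all $i\ge0$ with $j-K\le i<j$. These are at most $2K$ conditions. The function $\Phi=\sup_j\phi_j$ is finite, and $\phi_j\to\frac12\|\cdot-\ox\|^2$ pointwise.

\smallskip\noindent\emph{The answers are correct.} Let $x=x^{i+1}$. By \eqref{avg} and \eqref{ident},
\begin{equation}\label{low}
\Phi_i(x)\ge\tfrac12\|x-z_{i+1}\|^2+\sigma r_i\|x-z_i\|+\big(b-\tfrac12\theta^2-\rho\theta^2\big)r_i^2.
\end{equation}
Put $M=\|x-z_i\|+r_i$, so that $\|x-z_l\|\le M$ for all $l\ge i$. We have $\ell_l(x)=0$ for $i<l\le i+K$, and $|\ell_l(x)|\le r_lM$ for larger $l$. For $j>i$, repeated use of \eqref{ident} gives
\begin{align*}
\phi_j(x)=\tfrac12\|x-z_{i+1}\|^2
&+\Big[\sum_{l=i+1}^{j-1}\tfrac12\theta^2r_l^2+br_j^2\Big]\\
&+\Big[\theta\sum_{l=i+1}^{j-1}\ell_l(x)+\ell_j(x)+\sigma r_j\|x-z_j\|\Big].
\end{align*}
By \eqref{bchoice}, $\frac12\theta^2r_l^2\le b(r_l^2-r_{l+1}^2)$, so the first bracket is at most $b\gamma^2r_i^2$. By \eqref{geo}, the second bracket is at most $(2\eta+\sigma\gamma)r_iM=\sigma r_iM$. Therefore
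\[
\sup_{j>i}\phi_j(x)\le\tfrac12\|x-z_{i+1}\|^2+\sigma r_i\|x-z_i\|+(\sigma+b\gamma^2)r_i^2.
\]
Comparing with \eqref{low} and using the first inequality in \eqref{bchoice}, we obtain
\begin{equation}\label{pos}
\Phi_i(x^{i+1})>\sup_{j>i}\phi_j(x^{i+1})\ge\tfrac12\|x^{i+1}-\ox\|^2\ge0.
\end{equation}
By Lemma \ref{lem-hide}, all answers are correct for $g_\Phi$.

\smallskip\noindent\emph{The answers are far from the minimizer.} We have $\ox-z_j=-\theta\sum_{l\ge j}r_le_l$, and $e_l\perp e_j$ for $j<l\le j+K$. Hence \eqref{geo} gives $|\ell_j(\ox)+\theta r_j^2|\le\eta r_j^2$. By \eqref{ident},
\[
\tfrac12\|\ox-z_j\|^2-\tfrac12\|\ox-z_{j+1}\|^2\le\big(\tfrac12\theta^2+\theta\eta\big)r_j^2.
\]
Summing these inequalities from $j$ onward bounds $\frac12\|\ox-z_j\|^2$, and so
\[
\phi_j(\ox)\le\Big[\frac{\theta^2/2+\theta\eta}{1-\gamma^2}+\sigma+b-\theta+\eta\Big]r_j^2=:-\delta r_j^2.
\]
The second inequality in \eqref{bchoice} shows that $\delta>0$. Thus $\Phi(\ox)=0$, and $\ox$ is the minimizer.

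On $\B(\ox,r_j)$ the function $\phi_j$ is Lipschitz with constant $(3+\sigma)r_j$. So $\phi_j\le0$ on $\B(\ox,cr_j)$, where $c=\min\{1,\delta/(3+\sigma)\}$. It follows that $\Phi_i\le0$ on $\B(\ox,cr_i)$. By \eqref{pos}, $\|x^{i+1}-\ox\|>cR\gamma^i$ for every $i$, and Lemma \ref{lem-est} completes the proof.
\end{proof}

We can now compare the upper and lower bounds. Define the \emph{optimal local factor} of $f$ at $x^0$ by
\[
\rho^*:=\lim_{R\downarrow0}\ \inf_{\text{deterministic methods}}\ \sup_{g\in\mathcal G_R}\ \mathcal R.
\]
The limit exists because $\mathcal G_R$ shrinks with $R$.

\begin{corollary}\label{cor}
Let $\Lambda_1\ge\cdots\ge\Lambda_n\ge0$ be the positive parts of the eigenvalues of $-\nabla^2f(x^0)$. Then
\[
\frac{\Lambda_1}{10(\Lambda_1+\mu)}\ \le\ \rho^*\ \le\ \rho(\Lambda_1,\mu)\ \le\ \frac{\Lambda_1}{\Lambda_1+\mu}.
\]
In particular, $\rho^*=0$ if and only if $\nabla^2f(x^0)\succeq0$. Moreover, if $K\ge1$, $2K+1\le n$ and $\Lambda:=\Lambda_{2K+1}>0$, then
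\[
\rho^*\ \ge\ \rho(\Lambda,\mu)\,\Big[1-6\big(1+\Lambda/\mu\big)\rho(\Lambda,\mu)^{K-1}\Big]_+^{1/2}.
\]
\end{corollary}

\begin{proof}
For $g\in\mathcal G_R$, the only stationary point is $\ox$, and it is $\mu$-stable. The upper bound follows from Theorem \ref{th-global} and the continuity of $\lambda(\cdot)$.

For $0<\lambda<\Lambda_m$, Assumption \ref{ass2} holds for small $R$. Apply Theorem \ref{th-one} with $m=1$. Apply Theorem \ref{th-fixed} with $m=2K+1$ and $\gamma=\rho(1-6\rho^{K-1}/q)^{1/2}$, which satisfies \eqref{cond} whenever the expression in parentheses is positive. In both cases let $\lambda$ increase to $\Lambda_m$.
\end{proof}

\section{Conclusions}

For problem \eqref{prob} with a general convex $g$, positive semidefiniteness of $\nabla^2f$ marks the exact boundary of superlinear convergence for methods based on convex subproblems. Beyond it, an accelerated proximal Newton method attains the factor $1-\sqrt{\mu/(\lambda+\mu)}$. This factor is optimal within a constant for every $f$, becomes sharp exponentially fast as the multiplicity of the least eigenvalue grows, and is exactly minimax in the setting of Theorem \ref{th-exact}. A superlinear method at an indefinite Hessian must therefore solve nonconvex subproblems, use an unbounded number of convex ones per iteration, or rely on further properties of $g$.

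We have not determined the exact optimal factor when the least eigenvalue has small multiplicity, nor the sharp constant for randomized methods. Our algorithm also needs a lower bound $\mu$ on the growth constant, and we have not tested it numerically.

\end{document}
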